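\documentclass[reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\N}{{\mathbb{N}}}
\newcommand{\ee}{{\mathrm{e}}}
\newcommand{\diff}{\,\mathrm{d}}

\begin{document}

\title[Strong orthogonality from sums of type I]{Strong orthogonality for Fourier coefficients of cusp forms from sums of type I alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\nu_f(n)$ be the normalized Fourier coefficients of a Maass cusp form for ${\rm SL}(2,\Z)$. Fouvry and Ganguly proved that the sums of $\nu_f(p)e(p\alpha)$ and of $\mu(n)\nu_f(n)e(n\alpha)$ up to $X$ are $O_f(X\exp(-c_0\sqrt{\log X}))$, uniformly in $\alpha$. We give a short proof which needs no major and minor arcs, no sums of type II and no zero-free region.
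\end{abstract}

\maketitle

\section{Introduction}

The Fourier coefficients of a cusp form correlate with no additive character. If $\nu_f(n)$ denotes the normalized coefficients of such a form $f$ (see \S\ref{background}) and $e(\alpha):=\exp(2\pi i\alpha)$, then an argument going back to Wilton \cite{Wi} gives
\begin{equation}\label{wilton}
\sum_{1\leq n\leq X}\nu_f(n)e(n\alpha)\ll_{f,\varepsilon}X^{\frac12+\varepsilon}
\end{equation}
uniformly for real $\alpha$. Little more than the boundedness of $f$ is needed for this. It is harder to detect cancellation in the sums
$$
\mathcal P_f(X,\alpha):=\sum_{p\leq X}\nu_f(p)e(p\alpha),\qquad
\mathcal M_f(X,\alpha):=\sum_{1\leq n\leq X}\mu(n)\nu_f(n)e(n\alpha).
$$
Fouvry and Ganguly \cite[Theorem 1.1]{FG} showed that one saves more than any power of $\log X$ in both. Our purpose is to give a simpler proof of their theorem. As in their paper, holomorphic forms are counted among the Maass forms.

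\begin{theorem}\label{main}
There is an effective absolute constant $c_0>0$ with the following property. Let $f$ be a Maass cusp form for ${\rm SL}(2,\Z)$, of any weight and any Laplace eigenvalue. Then, for some effective $C_0(f)>0$, we have
\begin{equation}\label{P}
|\mathcal P_f(X,\alpha)|\leq C_0(f)X\exp\bigl(-c_0\sqrt{\log X}\bigr)
\end{equation}
and
\begin{equation}\label{M}
|\mathcal M_f(X,\alpha)|\leq C_0(f)X\exp\bigl(-c_0\sqrt{\log X}\bigr)
\end{equation}
for all $\alpha\in\R$ and all $X\geq2$.
\end{theorem}

The proof in \cite{FG} follows Davenport's treatment \cite{Da} of $\sum\mu(n)e(n\alpha)$. On the major arcs it needs prime number theorems for all twists of $f$ by Dirichlet characters. These rest on a zero-free region and on the exclusion of exceptional zeros by Hoffstein and Ramakrishnan \cite{HR}. On the minor arcs it uses Vaughan's identity, and the sums of type II are estimated through Miller's bound on ${\rm GL}(3)$ \cite{Mi} and higher moments of Hecke eigenvalues.

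The theorem was later extended by Hou, Jiang and L\"u; see the accounts in \cite{Lu} and \cite[\S1]{Ve}. If Vaughan's identity is written for the automorphic $L$-function in place of $\zeta(s)$, the sums of type II become ordinary bilinear forms (see \cite{JL} and \cite[\S2]{Ve}). This gives the simplest earlier route to Theorem \ref{main} that we know. It shortens the minor arcs, but it keeps the dissection, the bilinear estimate and all the work on the major arcs.

Our proof has none of these steps, and it treats all $\alpha$ and both sums at once. Besides \eqref{wilton} and multiplicativity, it uses one fact about the Hecke eigenvalues $\lambda(n)$:
\begin{center}
\emph{the average of $|\lambda(p)|$ over the primes is strictly less than $1$.}
\end{center}
This phenomenon was found by Elliott, Moreno and Shahidi \cite{EMS} for Ramanujan's function, and it was exploited for Maass forms by Holowinsky \cite{Ho}. In \S\ref{moments} we derive the version we need, by their method, from the poles of four $L$-functions at $s=1$.

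The new step is Theorem \ref{inversion}. It says that, because of this inequality, $\lambda$ can be multiplied by a monotone weight $w$, equal to $1$ up to $Y$, so that the Dirichlet inverse $g$ of $\lambda w$ has average size $n^{-c/\log Y}$ at most, up to a factor $O(\log Y)$. This bound is for \emph{absolute values}. For any arithmetic function $a$ we have
\begin{equation}\label{identity}
a=g*(a*\lambda)-(a*g)*\bigl(\lambda(1-w)\bigr).
\end{equation}
For the two functions $a$ that concern us, both terms give sums of type I, and \eqref{wilton} is enough to bound them.

\subsection{Some remarks}\mbox{}

\noindent\textit{Remark 1.}
The work closest in spirit to our argument is that of Koukoulopoulos \cite{Ko}. Without going to the left of $\Re s=1$, he shows that a completely multiplicative function of modulus at most $1$ with small partial sums is small on average at the primes, unless it resembles $\mu(n)n^{it}$. The inequality for $|\lambda(p)|$ can be seen as excluding this alternative for all twists of $\lambda$ simultaneously. Two devices in \S\ref{inv} are borrowed. The Fourier expansion of a smooth cutoff in the variable $\log n/\log Y$ is taken from the treatment of sieve weights by Green and Tao \cite[Appendix D]{GT}. Inversion by a geometric series is familiar from proofs of Wiener's lemma; see \cite{GN} for Dirichlet series.

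\smallskip
\noindent\textit{Remark 2.}
The only deep result that we quote is Theorem \ref{RS}, which involves neither twists nor cancellation. It relies on the symmetric square and cube lifts, as do the moment bounds used in \cite{FG}. We need no further bound towards the Ramanujan conjecture.

\smallskip
\noindent\textit{Remark 3.}
Apart from \eqref{wilton}, all we use about the sequences $e(n\alpha)$ is that they are bounded and that their family is stable under $n\mapsto mn$. In particular, the method does not see the Diophantine nature of $\alpha$, and it does not give the additional power saving found in \cite[Corollary 1.1]{FG} for the golden ratio.

\subsection{Notation and conventions}\mbox{}

\noindent$\bullet$ The letter $p$ denotes a prime, and $m,n$ are positive integers unless stated otherwise.

\noindent$\bullet$ Dirichlet convolution is written $*$, its unit is $\delta$, and $a^{-1}$ is the inverse of $a$ for $*$. Juxtaposition, as in $\lambda w$, is the pointwise product.

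\noindent$\bullet$ For an arithmetic function $a$ and $z\in\C$ we put
$$
a_z(n):=\frac{a(n)}{n^z},\qquad \|a\|:=\sum_{n}\frac{|a(n)|}{n},\qquad S(a;x,\alpha):=\sum_{n\leq x}a(n)e(n\alpha).
$$
We have $(a*a')_z=a_z*a'_z$ and $\|a*a'\|\leq\|a\|\,\|a'\|$. The functions of finite norm form a commutative Banach algebra.

\noindent$\bullet$ Implied constants may depend on $f$, and on nothing else.

\section{Background on Maass forms}\label{background}

\subsection{Reduction to Hecke eigenvalues}
We refer to \cite[\S\S4--6]{DFI} for the facts recalled here. A Maass cusp form for ${\rm SL}(2,\Z)$ of weight $k$ and spectral parameter $r$ has an expansion
$$
f(x+iy)=\sum_{n\in\Z,\ n\neq0}\rho_f(n)W_{\frac{kn}{2|n|},ir}(4\pi|n|y)e(nx).
$$
It is bounded and decays exponentially at the cusp, so that $f(x+iy)\ll\ee^{-y}$ on the whole upper half plane. For $n\geq1$, the coefficient $\nu_f(n)$ is $\sqrt n\,\rho_f(n)$ times a factor depending only on $k$ and $r$, whose value is irrelevant here. (For a form coming from the conjugate of a holomorphic form, the convention of \cite{FG} is to conjugate the coefficients of the latter. That case of Theorem \ref{main} follows from the holomorphic one on changing $\alpha$ to $-\alpha$.)

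The cusp forms with given $k$ and $r$ form a space of finite dimension, spanned by Hecke eigenforms. By linearity we may assume that $f$ is an eigenform. Then $\sqrt n\,\rho_f(n)=\rho_f(1)\lambda(n)$, where $\lambda(n)$ is the $n$-th Hecke eigenvalue. So we may suppose that $\rho_f(1)\neq0$, and it is enough to prove Theorem \ref{main} with $\lambda$ in place of $\nu_f$.

The function $\lambda$ is real and multiplicative, and for a suitable $\beta_p\in\C^\times$ we have the identity of formal power series
\begin{equation}\label{euler}
\sum_{\ell\geq0}\lambda(p^\ell)T^\ell=\frac1{1-\lambda(p)T+T^2}=\frac1{(1-\beta_pT)(1-\beta_p^{-1}T)}.
\end{equation}
Put $x_n:=\beta_p^\ell+\beta_p^{-\ell}$ if $n=p^\ell$ with $\ell\geq1$, and $x_n:=0$ otherwise. Each $x_{p^\ell}$ is a polynomial in $x_p=\lambda(p)$ with integer coefficients, hence is real. Define
$$
\Lambda_f(n):=x_n\Lambda(n),\qquad b(n):=\frac{\Lambda_f(n)}{\log n}\quad(n\geq2),\qquad b(1):=0.
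$$
Taking the logarithm and the logarithmic derivative of the formal Euler product of $\sum\lambda(n)n^{-s}$, we get
\begin{equation}\label{exp}
\lambda=\exp(b):=\delta+b+\frac{b*b}{2!}+\cdots,\qquad \Lambda_f*\lambda=\lambda\log.
\end{equation}

\subsection{Additive twists}
A weak form of \eqref{wilton} will suffice. For completeness we include the standard proof, arranged as in \cite[Proposition 3.1]{Ha}.

\begin{lemma}\label{additive}
Uniformly for $x\geq1$ and $\alpha\in\R$, we have $S(\lambda;x,\alpha)\ll x^{2/3}$. In particular, $\lambda(n)\ll n^{2/3}$.
\end{lemma}

\begin{proof}
Let $W(y):=\rho_f(1)W_{k/2,ir}(4\pi y)$ and $D(t):=\sum_{n\leq x}e(-nt)$. Since $\int_0^1|D(t)|\diff t\ll\log2x$, we have
$$
\sum_{n\leq x}\frac{\lambda(n)}{\sqrt n}W(ny)e(n\alpha)=\int_0^1f(\alpha+t+iy)D(t)\diff t\ll\ee^{-y}\log2x.
$$
The case $x=1$ shows that the Mellin transform of $W$ is holomorphic for $\Re s>0$. It is not identically zero, so it is nonzero at some $\theta\in(0,1/7)$. Multiplying by $y^{\theta-1}$ and integrating over $y>0$, we find
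$$
\sum_{n\leq x}\lambda(n)n^{-\frac12-\theta}e(n\alpha)\ll\log2x.
$$
The lemma follows by partial summation.
\end{proof}

\section{Moments of Hecke eigenvalues at prime powers}\label{moments}

Consider the polynomials
$$
U_0(x)=1,\qquad U_1(x)=x,\qquad U_2(x)=x^2-1,\qquad U_3(x)=x^3-2x,
$$
for which $U_j(\beta+\beta^{-1})=\beta^j+\beta^{j-2}+\cdots+\beta^{-j}$. We quote the following result.

\begin{theorema}\label{RS}
For $0\leq j\leq3$, the series in
$$
R_j(s):=\exp\Bigl(\sum_{n\geq2}\frac{\Lambda(n)\,U_j(x_n)^2}{n^s\log n}\Bigr)
$$
converges for $\Re s>1$. The function $R_j$ extends meromorphically to $\C$ and has a simple pole at $s=1$.
\end{theorema}

Indeed $R_0=\zeta$. For $j\geq1$, the function $R_j$ is the Rankin--Selberg $L$-function $L(s,\mathrm{sym}^j\pi\times\mathrm{sym}^j\pi)$, where $\pi$ is the cuspidal representation attached to $f$. The self-dual representations $\mathrm{sym}^2\pi$ and $\mathrm{sym}^3\pi$ are automorphic by Gelbart and Jacquet \cite{GJ} and by Kim and Shahidi \cite{KS}. By the same works they are cuspidal, unless $\pi$ or $\mathrm{sym}^2\pi$ is isomorphic to its twist by a nontrivial character of finite order. In level one such a character would be unramified at every prime, which is impossible. The assertions are then standard properties of Rankin--Selberg $L$-functions (see \cite{JS}, \cite[Appendice]{MW} and \cite[\S5.12]{IK}).

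We use Theorem \ref{RS} to control the nonnegative, non-increasing function
$$
F(u):=\|b_u\|=\sum_{n\geq2}\frac{|\Lambda_f(n)|}{n^{1+u}\log n}\qquad(u>0).
$$

\begin{proposition}\label{mean}
There is $u_0=u_0(f)\in(0,1]$ such that, for $0<u\leq u_0$ and every $v\geq u$, we have
\begin{equation}\label{crude}
\sum_n\frac{|\Lambda_f(n)|}{n^{1+u}}\leq\frac1u,\qquad \ee^{F(u)}\leq\frac1u,
\end{equation}
and
\begin{equation}\label{ninetenths}
F(u)-F(v)\leq\frac9{10}\log\frac vu.
\end{equation}
\end{proposition}

\begin{proof}
The function $uR_j(1+u)$ is analytic and positive on $[0,1]$, so its logarithmic derivative is bounded there. This means that
\begin{equation}\label{second}
\sum_n\frac{\Lambda(n)\,U_j(x_n)^2}{n^{1+u}}=\frac1u+O(1)\qquad(0<u\leq1,\ 0\leq j\leq3).
\end{equation}
For every real $x$ we have
\begin{align*}
9+13\,U_1(x)^2-3\,U_2(x)^2&+U_3(x)^2=x^6-7x^4+23x^2+6\\
&=10\sqrt5\,|x|+\bigl(x^2-\sqrt5\,|x|+1\bigr)^2\bigl(x^2+2\sqrt5\,|x|+6\bigr)\\
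&\geq10\sqrt5\,|x|.
\end{align*}
We take $x=x_n$ and use \eqref{second}. Since $9+13-3+1=20$, we see that $F$ is finite and that
$$
-F'(u)=\sum_n\frac{|\Lambda_f(n)|}{n^{1+u}}\leq\frac2{\sqrt5\,u}+O(1),\qquad\text{whence}\quad F(u)\leq\frac2{\sqrt5}\log\frac1u+O(1),
$$
for $0<u\leq1$. Now $2/\sqrt5<9/10$. We can therefore choose first $u_1\in(0,1]$, and then $u_0\in(0,u_1]$, so that
$$
-F'(u)\leq\frac9{10u}\quad(0<u\leq u_1),\qquad F(u)\leq\frac9{10}\log\frac{u_1}u\quad(0<u\leq u_0).
$$
These two inequalities imply \eqref{crude}. If $v\leq u_1$, we get \eqref{ninetenths} by integrating the first. If $v>u_1$, we get it from the second, because $F(v)\geq0$.
\end{proof}

\noindent\textit{Remark.}
The constant in \eqref{second}, and with it $u_0$, is effective. Put $\varphi(u):=uR_j(1+u)$. The convexity bound and Cauchy's formula give an effective $B$ with $|\varphi'|\leq B$ on $[0,1]$. Since $R_j(1+u)\geq1$ for $u>0$, on this interval we have
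$$
\varphi(u)\geq\max\{u,\ \varphi(0)-Bu\}\geq\frac{\varphi(0)}{B+1}.
$$
Finally, the residue $\varphi(0)$ is a positive number attached to $f$ alone, and \cite[Theorem 3]{Br} bounds it effectively from below.

\section{The inversion theorem}\label{inv}

\subsection{Statement of the theorem}

\begin{theorem}\label{inversion}
There is an effective absolute constant $c\in(0,1/4]$ for which the following holds. Let $Y\geq\exp(1/u_0)$ and $\eta:=c/\log Y$. Then there is a non-increasing function $w:\N\to[0,1]$, with $w(n)=1$ for $n\leq Y$, such that $g:=(\lambda w)^{-1}$ satisfies
\begin{equation}\label{gbound}
\sum_n\frac{|g(n)|}{n^{1-\eta}}\leq\frac2\eta.
\end{equation}
\end{theorem}

\subsection{Idea of the proof}
We have to invert $\lambda(n)w(n)n^\eta$ in our Banach algebra, where we already know how to invert $\lambda(n)n^{-\eta}$. We take $w(n)=n^{-2\eta}$ for $n\geq Y^2$, so that the two functions agree in that range. For smaller $n$ they differ by $\lambda(n)$ times a smooth weight of size $O(c)$. Dividing this difference by $\lambda_\eta$ costs only a factor $c^{-9/10}$, by \eqref{ninetenths}. The relative error is thus $O(c^{1/10})$, and a geometric series gives the inverse when $c$ is small. This is the one place where it matters that $9/10<1$.

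\subsection{A preparatory lemma}
By \eqref{exp} we have $\lambda_z=\exp(b_z)$ and $\lambda_z^{-1}=\exp(-b_z)$. Since $\|\exp(a)\|\leq\ee^{\|a\|}$, it follows from \eqref{crude} that
\begin{equation}\label{norms}
\|\lambda_u\|\leq\frac1u,\qquad\|\lambda_u^{-1}\|\leq\frac1u\qquad(0<u\leq u_0).
\end{equation}
The quotient of two shifts satisfies a bound that depends only on their ratio.

\begin{lemma}\label{quotient}
For $0<\eta\leq h\leq u_0$ and $t\in\R$, we have
$$
\bigl\|\lambda_\eta^{-1}*\lambda_{h(1+it)}\bigr\|\leq\Bigl(\frac h\eta\Bigr)^{9/10}(1+|t|)^3.
$$
\end{lemma}

\begin{proof}
For real $\theta$ we have $|1-\ee^{i\theta}|\leq\min\{|\theta|,2\}\leq3(1-\ee^{-|\theta|})$. Indeed, the last expression is concave and increasing in $|\theta|$, vanishes at $0$, and exceeds $2$ at $|\theta|=2$. Taking $\theta=-ht\log n$, we obtain
$$
\bigl|n^{-h(1+it)}-n^{-\eta}\bigr|\leq\bigl(n^{-\eta}-n^{-h}\bigr)+3\bigl(n^{-h}-n^{-h(1+|t|)}\bigr).
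$$
We multiply by $|b(n)|/n$ and sum over $n$. By \eqref{ninetenths},
\begin{align*}
\|b_{h(1+it)}-b_\eta\|&\leq F(\eta)-F(h)+3\bigl(F(h)-F(h+h|t|)\bigr)\\
&\leq\frac9{10}\log\frac h\eta+3\log(1+|t|).
\end{align*}
As $\lambda_\eta^{-1}*\lambda_{h(1+it)}=\exp(b_{h(1+it)}-b_\eta)$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{inversion}}
Fix a smooth even function $\Phi:\R\to[0,1]$ which equals $1$ on $[0,1]$, is non-increasing on $[1,2]$, and vanishes on $[2,\infty)$. Let $0<c\leq1/4$, to be chosen below, and put $h:=1/\log Y$, so that $\eta=ch\leq h\leq u_0$. We define
$$
w(n):=1-\bigl(1-\Phi(h\log n)\bigr)\bigl(1-n^{-2\eta}\bigr).
$$
This function is non-increasing, takes its values in $[0,1]$, and equals $1$ for $n\leq Y$. Moreover,
\begin{equation}\label{w}
w(n)n^\eta=n^{-\eta}+\Phi(h\log n)\bigl(n^\eta-n^{-\eta}\bigr).
\end{equation}

The function $G(u):=\ee^u\Phi(u)(\ee^{cu}-\ee^{-cu})$ is supported in $[-2,2]$. Together with its first five derivatives, it is bounded by an absolute multiple of $c$. Fourier inversion and integration by parts give
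$$
G(u)=\int_\R K(t)\ee^{-itu}\diff t,\qquad|K(t)|\leq\frac{Ac}{(1+|t|)^5},
$$
where $A\geq1$ is effective and depends only on $\Phi$. The last term of \eqref{w} is the value of $\ee^{-u}G(u)$ at $u=h\log n$. Hence
$$
w(n)n^\eta=n^{-\eta}+\int_\R K(t)\,n^{-h(1+it)}\diff t.
$$
After multiplication by $\lambda(n)$, this becomes
$$
(\lambda w)_{-\eta}=\lambda_\eta*(\delta+E),\qquad E:=\int_\R K(t)\,\bigl(\lambda_\eta^{-1}*\lambda_{h(1+it)}\bigr)\diff t,
$$
the integral being taken separately at each $n$. By Lemma \ref{quotient},
$$
\|E\|\leq Ac\cdot c^{-9/10}\int_\R\frac{\diff t}{(1+|t|)^2}=2Ac^{1/10}.
$$

We now choose $c:=(4A)^{-10}$, which does not depend on $f$. Then $\|E\|\leq1/2$, so $\delta+E$ has the inverse $\delta-E+E*E-\cdots$, of norm at most $2$. Therefore $g_{-\eta}=\lambda_\eta^{-1}*(\delta+E)^{-1}$, and \eqref{norms} gives $\|g_{-\eta}\|\leq2/\eta$. This is \eqref{gbound}.\qed

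\section{The proof of Theorem \ref{main}}

\subsection{Initial steps}
Let $a$ be either of the functions $\mu\lambda$ and $\Lambda_f$. With $c_0:=c/2$, we shall prove that
\begin{equation}\label{goal}
S(a;X,\alpha)\ll X\exp\bigl(-c_0\sqrt{\log X}\bigr)\qquad(X\geq2,\ \alpha\in\R).
\end{equation}
We may assume that $\sqrt{\log X}\geq1/u_0$, since smaller $X$ are covered by the implied constant. Only two properties of $a$ are needed:
\begin{gather}
\sum_{n\leq X}\frac{|a(n)|}n\ll\log X,\label{a1}\\
S(a*\lambda;x,\alpha)\ll x^{3/4}\qquad(x\geq1,\ \alpha\in\R).\label{a2}
\end{gather}

The first follows from \eqref{crude} and \eqref{norms} with $u=1/\log X$, because $n^u\leq\ee$ for $n\leq X$. For $a=\Lambda_f$ we have $a*\lambda=\lambda\log$, and the second follows from Lemma \ref{additive} by partial summation. For $a=\mu\lambda$ the function $a*\lambda$ is multiplicative and vanishes at the primes. By \eqref{euler} and Lemma \ref{additive}, its value at $p^{\ell+2}$, for $\ell\geq0$, is
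$$
\lambda(p^{\ell+2})-\lambda(p)\lambda(p^{\ell+1})=-\lambda(p^\ell)\ll p^{2\ell/3}.
$$
Consequently
$$
\sum_n\frac{|(a*\lambda)(n)|}{n^{3/4}}=\prod_p\bigl(1+O(p^{-3/2})\bigr)\ll1,
$$
and \eqref{a2} holds by the triangle inequality.

We apply Theorem \ref{inversion} with
$$
Y:=\exp\bigl(\sqrt{\log X}\bigr),\qquad\eta=\frac c{\sqrt{\log X}}.
$$
Convolving the relation $\delta=g*\lambda-g*(\lambda(1-w))$ with $a$ gives \eqref{identity}. Thus $S(a;X,\alpha)=T_1-T_2$, where
$$
T_1:=\sum_{m\leq X}g(m)\,S\Bigl(a*\lambda;\frac Xm,m\alpha\Bigr),\qquad
T_2:=\sum_{m\leq X}(a*g)(m)\,S\Bigl(\lambda(1-w);\frac Xm,m\alpha\Bigr).
$$

\subsection{The two sums of type I}
In $T_1$ the saving comes from the size of $g$. Since $3/4\leq1-\eta$, the bounds \eqref{a2} and \eqref{gbound} yield
$$
T_1\ll\sum_{m\leq X}|g(m)|\Bigl(\frac Xm\Bigr)^{1-\eta}\ll\frac{X^{1-\eta}}\eta.
$$

In $T_2$ it comes from the length of the inner sum, which vanishes unless $X/m>Y$. As $1-w$ is monotone with values in $[0,1]$, Lemma \ref{additive} and partial summation bound this sum, when it does not vanish, by $O((X/m)^{2/3})=O(Y^{-1/3}X/m)$. Hence, by \eqref{a1} and \eqref{gbound},
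$$
T_2\ll\frac X{Y^{1/3}}\sum_{m\leq X}\frac{|(a*g)(m)|}m\leq\frac X{Y^{1/3}}\,\|g\|\sum_{n\leq X}\frac{|a(n)|}n\ll\frac{X\log X}{\eta\,Y^{1/3}}.
$$

We have $Y^{-1/3}\leq X^{-\eta}=\exp(-c\sqrt{\log X})$. Altogether
$$
S(a;X,\alpha)\ll X(\log X)^{3/2}\exp\bigl(-c\sqrt{\log X}\bigr),
$$
which implies \eqref{goal}.

\subsection{The last step}
For $a=\mu\lambda$, the bound \eqref{goal} is \eqref{M}. For $a=\Lambda_f$ we have to discard the higher prime powers. By \eqref{second} with $j=1$ and $u=1/4$, we have $\sum_{n\leq X}\Lambda(n)x_n^2\ll X^{5/4}$. Also $\sum_{p^\ell\leq X,\,\ell\geq2}\log p\leq\sqrt X\log X$. By the Cauchy--Schwarz inequality, the higher prime powers contribute $O(X^{7/8}\sqrt{\log X})$ to $S(\Lambda_f;X,\alpha)$. Therefore
$$
\sum_{p\leq X}\lambda(p)e(p\alpha)\log p\ll X\exp\bigl(-c_0\sqrt{\log X}\bigr)\qquad(X\geq2,\ \alpha\in\R).
$$
The right hand side increases with $X$, so partial summation against the decreasing weight $1/\log p$ gives \eqref{P}. All the constants are effective, and $c_0$ depends only on the fixed function $\Phi$. Theorem \ref{main} is proved.\qed

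\end{document}
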